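\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{con}{Conjecture}
\theoremstyle{definition}
\newtheorem{disc}{Discussion}
\newtheorem{obs}{Observation}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\tE{\widetilde{\mathbb{E}}}
\def\Pr{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\ha{\hat\alpha}
\def\hb{\hat\beta}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{A rigidity transition for mean-field coupled doubling maps in the thermodynamic limit}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that globally coupled doubling maps undergo a phase transition inside the expanding regime in the limit of infinitely many sites, and we locate it exactly. The transition takes place on the scale $1/N$ of the spacing of the sites, so it is not visible in the evolution of densities. We start an odd number $N$ of sites from a randomly perturbed regular polygon, let $N\to\infty$, and measure the mean square distance from the nearest regular polygon in units of $1/N$. If the coupling strength $\eps$ is below $\eps_c=1-\frac{\sqrt2}{2}$, this quantity grows like $(2(1-\eps)^2)^t$. On an interval to the right of $\eps_c$ it stays bounded for all times, and it eventually falls below a constant which does not depend on the size of the initial perturbation.
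\end{abstract}

\section{Introduction}

A system of globally coupled maps consists of $N$ copies of a dynamical system, the sites, each of which interacts equally with all the others. The basic problem is borrowed from statistical mechanics: find the values of the coupling strength $\eps$ at which the collective behaviour changes, and decide which of these changes survive as $N\to\infty$. A survey is given in \cite{T23}. This paper is about \textit{doubling maps with piecewise affine diffusive coupling}, a model which goes back to \cite{KY10}. It is expanding for $\eps<\frac12$, and contracting directions appear at $\eps=\frac12$.

For \textit{finitely many sites} there are transitions within the expanding regime. Two sites lose mixing at $\eps=1-\frac{\sqrt2}{2}$ \cite{SB16}. Loss of ergodicity was proved for $N=3$ in \cite{F14,SB16}, for $N=4$ in \cite{S18}, and with computer assistance for $N=5,6$ in \cite{F20}. The simulations in \cite{F20} show it for up to about two hundred sites. Related maps in arbitrary dimension were constructed in \cite{FV22}.

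For \textit{infinitely many sites}, S\'elley and B\'alint \cite{SB16} studied the evolution of densities. They showed that the uniform density is stable, and that concentrated densities synchronize if $\eps>\frac12$; see \cite{BKST18} for more general site maps. They found no transition below $\frac12$, and asked whether the infinite system has one. Phase transitions of densities are known in other models (\cite{BKZ09}, \cite{BL24}), and propagation of chaos and Gaussian fluctuations for mean-field coupled maps are studied in \cite{C26}.

Densities may be too coarse a description of this model. Indeed, the order parameter measured in \cite{F20} is of size $1/N$, the typical distance between neighbouring sites. This suggests the following questions:
\begin{itemize}
\item Is there a thermodynamic limit which retains the positions of the sites on the scale $1/N$?
\item Does this limit have a phase transition within the expanding regime, and where?
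\end{itemize}
We answer both for odd $N$. The limit is an explicit recursion for point processes on the line. It has a transition at
\[
\eps_c=1-\tfrac{\sqrt2}{2}=0.2928\ldots
\]
Below $\eps_c$ the configuration is \textit{rough}: disorder grows exponentially. Above $\eps_c$ it is \textit{rigid}: the sites arrange themselves within $O(1/N)$ of a regular polygon and stay there, although the dynamics expands in every direction. To our knowledge, no transition below $\eps=\frac12$ had been established for this model in the thermodynamic limit.

The result has two limitations. We prove rigidity for $\eps_c<\eps\le\frac3{10}$. This identifies the critical point, but does not cover the rest of the expanding regime. Also, we let $N\to\infty$ before $t\to\infty$. We do not prove the conjecture of \cite{SB16} on the loss of ergodicity for a fixed, arbitrary $N$.

Some of our tools are borrowed. The height function is the electric field of a one-dimensional Coulomb system, as in \cite{AGL01}. Our recursion is a recursive distributional equation in the sense of \cite{AB05}, and $\eps_c$ arises by the same second moment count as the Kesten--Stigum threshold \cite{KS66}. Lemma~\ref{intensity} starts from the inequality of Lasota and Yorke \cite{LY73}.

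Section~\ref{2} contains the setting and the results. In section~\ref{3} we pass from the finite system to the infinite one. In section~\ref{4} we prove a contraction property of random densities. In section~\ref{5} we transfer it to the discrete sites and complete the proofs. Section~\ref{6} contains concluding remarks.

\section{Setting and statement of results}\label{2}

Let $\T=\R/\Z$. Let $g$ be the $1$-periodic function with $g(u)=u$ for $|u|<\frac12$ and $g(\frac12)=0$. The system of $N$ sites evolves by $x(t+1)=F_{\eps,N}(x(t))$, where
\begin{equation}\label{model}
(F_{\eps,N}(x))_i=2\Big(x_i+\frac{\eps}{N}\sum_{j=1}^N g(x_j-x_i)\Big)\mod 1,\qquad x\in\T^N .
\end{equation}
Throughout the paper $0\le\eps<\frac12$ and $N$ is odd. Fix an integer $L\ge1$ and take the initial state
\[
x_k(0)=\frac{k+\xi_k}{N}\mod 1,\qquad k=1,\dots,N,
\]
where the $\xi_k$ are independent and uniform on $[-\frac L2,\frac L2]$. The parameter $L$ measures the initial disorder; $L=N$ would give Lebesgue measure on $\T^N$. There is no randomness in the dynamics.

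Write the positions of the sites in increasing order as $0\le x_{(1)}\le\dots\le x_{(N)}<1$. Our order parameter is
\[
D(x)=\min_{c\in\R}\ \frac1N\sum_{k=1}^N\big(Nx_{(k)}-k-c\big)^2 .
\]
It is invariant under rotations and permutations, and it vanishes exactly on regular polygons. For independent uniform sites it is of order $N$. We first show that it has a thermodynamic limit.

\begin{theo}\label{t1}
There are numbers $D_t=D_t(\eps,L)<\infty$ such that for every odd $N\ge 2^{t+2}L$,
\[
\E D(x(t))=D_t-\frac{(2(1-\eps))^{2t}L^2}{12N}.
\]
In particular, $\E D(x(t))\to D_t$ as $N\to\infty$.
\end{theo}

The next two theorems describe the two phases.

\begin{theo}\label{t2}
Let $0\le\eps<\eps_c$. For every $L\ge1$ the limit
\[
\lim_{t\to\infty}\frac{D_t}{(2(1-\eps)^2)^t}
\]
exists, is finite, and is at least $L/60$. In particular $D_t\to\infty$ exponentially.
\end{theo}

\begin{theo}\label{t3}
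Let $\eps_c<\eps\le\frac3{10}$. There is a constant $C(\eps)$ such that for every $L\ge1$,
\[
\limsup_{t\to\infty}D_t\le C(\eps).
\]
\end{theo}

\begin{rem}
At $\eps=\eps_c$ the proofs show that $D_t\ge L/60$, and that $D_t$ grows at most polynomially.
\end{rem}

\begin{con}\label{conj}
Theorem~\ref{t3} holds for all $\eps_c<\eps<\frac12$.
\end{con}

\begin{disc}
\textbf{The two phases.} For every $\eps$ and $t$ the empirical distribution of the sites tends to Lebesgue measure as $N\to\infty$, so densities do not distinguish the phases. In a finite system the difference appears at times of order $\log N$. Let $t$ be the largest time with $N\ge10\cdot2^tL$. Then $\E D(x(t))$ is of order $N^{1+2\log_2(1-\eps)}$ in the setting of Theorem~\ref{t2}, and it is bounded in the setting of Theorem~\ref{t3}. The latter is a form of \textbf{repulsive synchronization} within the expanding regime. In \cite{SB16} evenly placed sites arise as a limit state of three sites for $\eps>\frac12$.

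Rigidity implies crystalline order. Magnify the circle by $N$ and look at it from a uniformly chosen point. As $N\to\infty$, the sites converge to a stationary point process of intensity one. By section~\ref{3}, the variance of the number of its points in \textit{any} interval is at most $4D_t+\frac13$. Under Theorem~\ref{t3}, every limit of these processes as $t\to\infty$ therefore has bounded number variance. By \cite{AGL01}, a stationary point process on $\R$ with positive intensity and bounded number variance admits a nonconstant function which is periodic under translations. In this sense \textbf{translation symmetry is broken} in the rigid phase.
\end{disc}

\begin{disc}
\textbf{The mechanism.} We encode a configuration by a height function $H$, the difference between length and the number of sites. One time step merges two antipodal parts of the circle, which are independent in the limit. If $H$ varied slowly, the new height would be $1-\eps$ times the sum of two independent heights. The variance would then be multiplied by $2(1-\eps)^2$, which equals $1$ at $\eps_c$.

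The difficulty is to justify this for all times. The two parts are displaced by amounts comparable to the heights themselves, so we need $H$ to be nearly constant over distances of its own size. This fails if the sites gather into large clusters, and then the dynamics is a magnified copy of a system of few sites. On the scale of single sites there is no small parameter. Most of the work goes into showing that these fluctuations cannot spread to large scales.
\end{disc}

\section{Finite system size}\label{3}

We use the notation
\[
\lambda=2(1-\eps),\qquad \delta=\lambda-1=1-2\eps,\qquad \kappa=\frac{2\eps}{\lambda}<1 ,
\]
and $\|\cdot\|_P$ for the $L^P$ norm of a random variable.

\subsection{Height functions}

A \textit{height function} is a bounded function $H:\R\to\R$ such that $n(x)=x-H(x)$ is nondecreasing and right continuous. Its measure is $\nu=\mathrm dn$. Subscripts on $H$ are inherited by $n$ and $\nu$. Given two height functions $H_A$ and $H_B$, put
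\[
F_A(x)=2x-2\eps H_B(x)=\lambda x+2\eps n_B(x),\qquad F_B(x)=2x-2\eps H_A(x).
\]
The generalized inverses
\[
a(y)=\sup\{x:F_A(x)\le y\},\qquad b(y)=\sup\{x:F_B(x)\le y\}
\]
are nondecreasing and $\frac1\lambda$-Lipschitz. We define the \textit{merge} of $H_A$ and $H_B$ by
\begin{equation}\label{merge}
(H_A\oplus H_B)(y)=y-n_A(a(y))-n_B(b(y)).
\end{equation}

\begin{obs}\label{obs}
Let $H^+=H_A\oplus H_B$, and write $a,b$ for $a(y),b(y)$.
\begin{enumerate}[(a)]
\item The point $a$ depends only on $H_B$, and $b$ only on $H_A$. Translating both $H_A$ and $H_B$ by $s$ translates $H^+$ by $2s$.
\item There are $h_A\in[H_A(b),H_A(b-)]$ and $h_B\in[H_B(a),H_B(a-)]$ such that $a=\frac y2+\eps h_B$ and $b=\frac y2+\eps h_A$. Hence
\begin{equation}\label{formula}
H^+(y)=H_A(a)+H_B(b)-\eps(h_A+h_B).
\end{equation}
Moreover $|a-\frac y2|\le|H_B(\frac y2)|$ and $|b-\frac y2|\le|H_A(\frac y2)|$.
\item If $\nu_A$ and $\nu_B$ have no common atom, then $\nu^+=(F_A)_*\nu_A+(F_B)_*\nu_B$ and
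\[
\sup|H^+|\le\lambda\max(\sup|H_A|,\sup|H_B|).
\]
\end{enumerate}
\end{obs}

\begin{proof}
Only the inequalities need an argument. Those in (b) follow from $a(F_A(\frac y2))=\frac y2$ and the Lipschitz property. For (c) we may assume $\eps>0$. If $a>b$, then $H_A(a)\le h_A+(a-b)$ and $H_B(b)\ge h_B-(a-b)$. As $a-b=\eps(h_B-h_A)$, formula \eqref{formula} gives
\[
H_A(a)+\delta h_B\le H^+(y)\le H_B(b)+\delta h_A .
\]
The case $a<b$ is symmetric. If $a=b$, then $h_A=h_B$ and one of the two functions is continuous at $a$, so $H^+(y)$ equals one of the two displayed bounds.
\end{proof}

\subsection{The thermodynamic limit}

Let $(\xi_k)_{k\in\Z}$ be independent and uniform on $[-\frac L2,\frac L2]$. Define
\begin{equation}\label{H0}
H_0(x)=x-\tfrac12-\sum_{k\in\Z}\big(\mathbf 1_{k+\xi_k\le x}-\mathbf 1_{k\le0}\big),
\end{equation}
and recursively, with $H_t^*$ an independent copy of $H_t$,
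\begin{equation}\label{rec}
H_{t+1}=H_A\oplus H_B,\qquad H_A=H_t,\quad H_B=H_t^*(\cdot-\tfrac12).
\end{equation}
This is our infinite system. The following properties hold by induction.
\begin{itemize}
\item The law of $H_t$ is invariant under integer translations. Indeed, a translation by $\frac12$ exchanges the roles of $H_A$ and $H_B$ in law.
\item The function $n_t$ takes values in $\Z+\frac12$, so $\nu_t$ is a point process. We label its points so that $n_t$ passes from $k-\frac12$ to $k+\frac12$ at $X_k$. The sequence $X_k-k$ is stationary.
\item The intensity of $\nu_t$ has a $1$-periodic density $\rho_t$ of mean one, and $\rho_0=1$. In particular, $\nu_A$ and $\nu_B$ almost surely have no common atom.
\item $|H_t|\le\lambda^tL$.
\end{itemize}
Put
\[
\sigma_t^2=\int_0^1\E H_t(x)^2\,\mathrm dx .
\]
If $U$ is uniform on $[0,1)$ and independent of $H_t$, then $H_t(U+\cdot)$ is stationary under all translations, and its increments have second moment at most $4\sigma_t^2$.

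\begin{proof}[Proof of Theorem \ref{t1}]
Define $H_0^N$ by \eqref{H0} with an $N$-periodic sequence $\xi_k$, and let
\[
H^N_{t+1}=H^N_t\oplus H^N_t(\cdot+\tfrac N2).
\]
We first check that this is the dynamics \eqref{model}. Let $H$ be an $N$-periodic height function with $n$ valued in $\Z+\frac12$, points $X_k$ and mean $c$. The increments of $H^2$ and $H^3$ over a period vanish, which gives
\begin{equation}\label{moments}
c=\frac1N\sum_{k=1}^N(X_k-k),\qquad \frac1N\int_0^NH^2=\frac1N\sum_{k=1}^N(X_k-k)^2+\frac1{12}.
\end{equation}
Away from its jumps, $H(x)=c+\sum_{j=1}^Ng\big(\frac{x-X_j}N-\frac12\big)$. Almost surely no two sites are exactly antipodal, so for $H_A=H$ and $H_B=H(\cdot+\frac N2)$ we get
\[
F_A(X_i)=2X_i+2\eps\sum_{j=1}^Ng\Big(\frac{X_j-X_i}{N}\Big)-2\eps c .
\]
This is \eqref{model}, magnified by $N$ and followed by a rotation. Also $F_B(x)=F_A(x+\frac N2)-N$. Therefore the merge is $\bar H(\frac y2)+\bar H(\frac{y+N}2)$, where $\bar H(x)=x-n(a(2x))$ is the $N$-periodic height function with points $\frac12F_A(X_k)$. Since $g$ is odd, \eqref{moments} shows that $\bar H$ has mean $(1-\eps)c$, so the merge has mean $\lambda c$.

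Thus $H^N_t$ describes $x(t)$ up to a rotation, and its mean is $c_t=\lambda^tN^{-1}\sum_{k=1}^N\xi_k$. By \eqref{moments},
\begin{equation}\label{DH}
D(x(t))=\frac1N\int_0^N(H^N_t)^2-c_t^2-\frac1{12}.
\end{equation}

Next we show that $H_t^N(y)$ has the law of $H_t(y)$. For $s\le t$ and $0\le j<2^{t-s}$, let $I_{s,j}$ be the interval with centre $2^{s-t}(y+jN)$ and radius $\lambda^sL$. We have $|H_s^N|\le\lambda^sL$ and $\frac12\lambda^{s+1}L+\eps\lambda^sL=\lambda^sL$. So by Observation~\ref{obs}(b), the restriction of $H^N_{s+1}$ to $I_{s+1,j}$ is determined by the restrictions of $H^N_s$ to $I_{s,j}$ and to $I_{s,j}+\frac N2=I_{s,j+2^{t-s-1}}$.

The restriction of $H_0^N$ to $I_{0,j}$ involves only the $\xi_k$ within $\frac32L$ of the centre, and the centres are at least $4L$ apart modulo $N$. Hence these restrictions are independent, and have the same laws as those of $H_0$. This property passes from $s$ to $s+1$, because $H_s(\cdot+\frac N2)$ has the law of $H_s(\cdot-\frac12)$ when $N$ is odd. The claim follows. The same argument with longer intervals shows that $H_t^N$ converges locally in law to $H_t$.

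Taking expectations in \eqref{DH} proves the theorem with $D_t=\sigma_t^2-\frac1{12}$.
\end{proof}

We record two consequences. Since $D\ge0$, the choice $N=2^{t+2}L+1$ in Theorem~\ref{t1} gives
\begin{equation}\label{lower}
D_t\ge\frac L{60}\Big(\frac{\lambda^2}{2}\Big)^t .
\end{equation}
Moreover $\int_0^1\E H_t=\E c_t=0$. As $\E H_t$ is $1$-periodic and $x-\E H_t(x)$ is nondecreasing,
\begin{equation}\label{mean}
|\E H_t(x)|\le1 .
\end{equation}

\section{Continuum of sites}\label{4}

On large scales we will compare the sites with a continuum. Call a random height function $G$ \textit{regular} if it is stationary under all translations, it is $C^1$, and $G$ and $G'$ are bounded by a deterministic constant. Its density is $1-G'$. We write $f=1-G'(0)$, so that $f\ge0$ and $\E f=1$. The merge of two independent copies of a regular $G$ is regular, and we denote its density at $0$ by $f^+$.

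\begin{prop}\label{prop}
Let $0\le\eps\le\frac3{10}$. Let $G_0$ be regular, and let $G_{i+1}$ be the merge of two independent copies of $G_i$. Suppose that $\|f_0-1\|_{32}\le M$. Then for all $P=2^k\ge32$ and $i\ge0$,
\[
\|f_i-1\|_P\le C_MP^7\eta^i\,\|f_0-1\|_P ,
\]
where $\eta<1$ is an absolute constant and $C_M$ depends only on $M$.
\end{prop}

It is essential that nothing is assumed on the size of $G_0$ itself, or on the modulus of continuity of its density.

\subsection{Three changes of measure}

Merge two independent copies $G_A,G_B$ of $G$, with densities $f_A,f_B$. Let $a=a(0)$, $b=b(0)$ and
\[
p=f_A(a),\qquad q=f_B(b),\qquad \alpha=f_A(b),\qquad \beta=f_B(a).
\]
For a number $z\ge0$ write $\bar z=z-1$ and $\hat z=1+\eps\bar z\ge1-\eps$. Then $F_A'(a)=2\hb$ and $F_B'(b)=2\ha$, so
\begin{equation}\label{fplus}
f^+=\frac{p}{2\hb}+\frac{q}{2\ha}.
\end{equation}
The four variables are not independent. However, three of their pair distributions can be computed exactly. Put
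\[
w=\ha+\hb-1\ge\delta,\qquad \tE[\,\cdot\,]=\E\big[\,\cdot\,/(\ha\hb)\big].
\]

\begin{lem}\label{ident}
Let $f^*$ be an independent copy of $f$. For every bounded function $\zeta$,
\[
\tE[\zeta(\alpha,\beta)]=\tE[\ha\,\zeta(p,\beta)]=\tE[w\,\zeta(p,q)]=\E\,\zeta(f,f^*).
\]
\end{lem}

\begin{proof}
We use a standard fact. Let $\Psi$ be a random orientation preserving diffeomorphism of $\R^d$ and $Z$ a random field, such that $(\Psi-\mathrm{id},Z)$ is bounded and stationary. Changing variables in the average over a large cube gives
\[
\E[Z(\Psi(0))\det D\Psi(0)]=\E Z(0).
\]
Apply this to the inverse of $x-\eps G_B(x)$, which maps $0$ to $a$ with derivative $1/\hb$. It follows that under the weight $1/\hb$ the function $\tilde G_B=G_B(a+\cdot)$ has the law of $G$. Likewise $\tilde G_A=G_A(b+\cdot)$ has the law of $G$ under the weight $1/\ha$. So under $\tE$ these are independent copies of $G$, which proves the formula for $(\alpha,\beta)$. The formula for $(p,\beta)$ holds because $p=f_A(a)$ has the law of $f$ and is independent of $G_B$.

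For $(p,q)$ we work under $\tE$ and take
\[
\Psi(x_1,x_2)=(x_1+u,\,x_2-u),\qquad u=\eps\big(\tilde G_B(x_2)-\tilde G_A(x_1)\big).
\]
This map preserves $x_1+x_2$ and its Jacobian is at least $\delta$, so it is a diffeomorphism. At the origin the Jacobian is $w$, and $u=a-b$. Thus $p$ and $q$ are the densities of $\tilde G_A$ and $\tilde G_B$ at the two coordinates of $\Psi(0)$. By independence, the pair of these densities is a stationary field on $\R^2$, and the fact applies.
\end{proof}

\subsection{Contraction}

\begin{lem}\label{three}
Let $0\le\eps\le\frac3{10}$.
\begin{enumerate}[(A)]
\item $\E(f^+)^2\le\frac57\E f^2+\frac54$.
\item If $\E f^2\le5$, then $\E[f^+\log f^+]\le\E[f\log f]-\frac1{1000}\|f-1\|_1^2$.
\item If $P\ge32$, then $\|f^+-1\|_P\le0.97\,\|f-1\|_P+\|f-1\|_{P/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\mathsf A=p\ha$ and $\mathsf B=q\hb$, so that $f^+=(\mathsf A+\mathsf B)/(2\ha\hb)$. We use Lemma~\ref{ident} and the symmetry between $G_A$ and $G_B$ throughout. Note that $\lambda\ge\frac75$, $\delta\ge\frac25$ and $\kappa\le\frac37$.

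\medskip\noindent
\textbf{(A)} We have
\[
\E(f^+)^2=\tfrac12\tE[\ha p^2/\hb]+\tfrac12\tE[pq]\le\frac{\E f^2}{\lambda}+\frac1{2\delta}.
\]

\noindent
\textbf{(B)} Let $\E_*[\,\cdot\,]=\tE[\mathsf A\,\cdot\,]$, which is a probability, and let $\psi(x)=x-\log(1+x)$. Since $f^+=\frac{\mathsf A+\mathsf B}{2\mathsf A}\cdot p/\hb$,
\[
\E[f^+\log f^+]=\E_*[\log f^+]=\E[f\log f]+\mathcal K-\mathcal I,
\]
where
\[
\mathcal K=-\E\log\hat f\le\E\psi(\tfrac3{10}\bar f),\qquad \mathcal I=\E_*\log\frac{2\mathsf A}{\mathsf A+\mathsf B}.
\]
The term $\mathcal K$ is the entropy produced by the distortion of the maps, and $\mathcal I$ is the entropy lost in the superposition. We have to show that the loss is larger.

Let $\tau=\frac{\mathsf A-\mathsf B}{\mathsf A+\mathsf B}$, and let $\Theta$ be any bounded random variable which changes sign when $G_A$ and $G_B$ are exchanged. The elementary inequalities $(1+\tau)\log(1+\tau)+(1-\tau)\log(1-\tau)\ge\tau^2\ge2\tau\Theta-\Theta^2$ give
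\begin{equation}\label{test}
2\mathcal I\ge\tfrac12\tE\big[(\mathsf A+\mathsf B)(2\tau\Theta-\Theta^2)\big]=1-\E_*(1-\Theta)^2 .
\end{equation}
We choose $\Theta=\varphi(p)-\varphi(q)$ with $\varphi(z)=\frac{z-1}{z+4}$. Then $1-\Theta=u+\chi$, where $u=1-\varphi(p)>0$ and $\chi=\varphi(q)$.

Let $\theta=w/\ha=1+\eps\bar\beta/\ha$. It lies between $1$ and $1+\frac37\bar\beta$, so $\theta\ge\frac47$. By Lemma~\ref{ident},
\begin{equation}\label{star}
\E_*[\theta\,\zeta(p,q)]=\E_*[\zeta(p,\beta)]=\E[f\zeta(f,f^*)].
\end{equation}
Let $\Gamma=\frac92$ if $\chi>0$, and $\Gamma=4$ otherwise. Write
\[
(u+\chi)^2=u^2+\theta(2u\chi+\Gamma\chi^2)+\big[2u\chi(1-\theta)-(\Gamma\theta-1)\chi^2\big].
\]
The bracket is nonpositive unless $\chi(1-\theta)>0$, and in that case it is at most $u^2(1-\theta)^2/(\Gamma\theta-1)$. This expression increases as $\theta$ moves away from $1$. Hence the bracket is at most $u^2c(\beta)$, where
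\[
c(z)=\frac9{49}\cdot\frac{\bar z^2}{\frac72+\frac{27}{14}\bar z}\quad(z\le1),\qquad
c(z)=\frac9{49}\cdot\frac{\bar z^2}{3+\frac{12}7\bar z}\quad(z\ge1).
\]
Now write $\varphi$ for $\varphi(f)$, and $\varphi_+$ for its positive part. By \eqref{star},
\[
\E_*(u+\chi)^2\le\E[f(1-\varphi)^2]\,(1+\E c(f))+2\,\E[f(1-\varphi)]\,\E\varphi+4\E\varphi^2+\tfrac12\E\varphi_+^2 .
\]
Put $Q=\E[\bar f^2/(f+4)]$. From $f\varphi=\bar f-4\varphi$ we get
\[
\E\varphi=-\tfrac15Q,\qquad \E[f\varphi]=\tfrac45Q,\qquad \E[f(1-\varphi)^2]=1-\tfrac35Q-4\E\varphi^2 .
\]
As $\varphi$ is concave, $\E[f\varphi]\le\varphi(\E f^2)\le\frac49$, and so $Q\le\frac59$. Substituting into \eqref{test},
\begin{equation}\label{IK}
2(\mathcal I-\mathcal K)\ge\E\Big[\frac{\bar f^2}{f+4}\Big(1-\tfrac8{25}Q-r_1-(1-\tfrac35Q)r_2-r_3\Big)\Big],
\end{equation}
where
\[
r_1=\frac{\mathbf 1_{f>1}}{2(f+4)},\qquad r_2=\frac{(f+4)\,c(f)}{\bar f^2},\qquad r_3=\frac{2(f+4)\,\psi(\frac3{10}\bar f)}{\bar f^2}.
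\]
On each side of $f=1$, $r_2$ is a decreasing ratio of linear functions of $f$. For $f\le1$, the bound $2\psi(-y)\le y^2(1+y)$ on $[0,\frac3{10}]$ gives $r_3\le0.09(4+f)(1.3-0.3f)$. For $f\ge1$, the bound $\psi(y)\le y^2/(2+y)$ gives $r_3\le0.18(f+4)/(1.7+0.3f)$, which increases to $0.6$. This yields the following upper bounds.
\[
\begin{array}{c|ccc|cc}
 & r_1 & r_2 & r_3 & Q=0 & Q=5/9\\ \hline
0\le f\le1 & 0 & 0.47 & 0.47 & 0.94 & 0.962\\
1< f\le3 & 0.1 & 0.31 & 0.485 & 0.895 & 0.970\\
f>3 & 0.072 & 0.2 & 0.6 & 0.872 & 0.984
\end{array}
\]
The last two columns bound $\frac8{25}Q+r_1+(1-\frac35Q)r_2+r_3$, which is affine in $Q$. So \eqref{IK} gives $2(\mathcal I-\mathcal K)\ge Q/100$. Finally, $\|\bar f\|_1^2\le5Q$ by the Cauchy--Schwarz inequality.

\medskip\noindent
\textbf{(C)} For independent copies $X,X^*$ of a nonnegative variable, $X+X^*\le\max(X,X^*)+\sqrt{XX^*}$. Therefore
\begin{equation}\label{sum}
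\|X+X^*\|_P\le2^{1/P}\|X\|_P+\|X\|_{P/2}.
\end{equation}
By \eqref{fplus}, with $m=\min(\ha,\hb)\ge\lambda/2$,
\[
|f^+-1|\le\frac{|\bar p|+|\bar q|}{2m}+\eps\Big(\frac{|\bar\alpha|}{2\ha}+\frac{|\bar\beta|}{2\hb}\Big).
\]
We have $\ha\hb\le m(w+\eps)\le2mw$. So the $P$-th moment of the first term is at most
\[
\lambda^{1-P}\,\tE[w(|\bar p|+|\bar q|)^P]=\lambda^{1-P}\,\E(|\bar f|+|\bar f^*|)^P .
\]
The two summands in the second term are independent and identically distributed. For $s\ge1$ each has $s$-th moment $\E[\hat f|\bar f|^s(2\hat f)^{-s}]\le\lambda^{-s}\E|\bar f|^s$. Applying \eqref{sum} to both terms,
\[
\|f^+-1\|_P\le\frac{1+\eps}{\lambda}\big(4^{1/P}\|\bar f\|_P+2^{1/P}\|\bar f\|_{P/2}\big).
\]
It remains to note that $\frac{1+\eps}\lambda\le\frac{13}{14}$ and $\frac{13}{14}\,4^{1/32}<0.97$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Write $e_i(P)=\|f_i-1\|_P$ and $\mathcal E_i=\E[f_i\log f_i]$. By (A), there is $i_0(M)$ such that $\E f_i^2\le5$ for all $i\ge i_0$. By (C), $e_i(32)$ at most doubles in each earlier step.

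Interpolation gives $e_i(16)\le0.01\,e_i(32)+Ce_i(1)$. So (C) implies
\[
e_{i+1}(32)^2\le0.99\,e_i(32)^2+C'e_i(1)^2
\]
with an absolute constant $C'$. By (B), for $i\ge i_0$ the quantity $e_i(32)^2+1000C'\mathcal E_i$ decreases by at least $0.01\,e_i(32)^2$ in one step. It is comparable to $e_i(32)^2$, since $0\le\mathcal E_i\le e_i(2)^2$. This proves the claim for $P=32$, with some $\eta\in[0.98,1)$.

If $e_i(P)\le B\eta^ie_0(P)$ for all $i$, then iterating (C) gives $e_i(2P)\le(1+100B)\eta^ie_0(2P)$. As $101<2^7$, the proposition follows.
\end{proof}

\section{Infinitely many sites}\label{5}

We return to the recursion \eqref{rec} and assume $\eps>0$. Fix a time horizon $t$, and for a sequence $u_s$ write $\av{u_s}=\max_{s\le t}u_s$. Put
\[
S_s=\sup_x\|H_s(x)\|_2,\qquad T=\log(3+\av{S_s}).
\]
Constants $C$ may depend on $\eps$, $L$ and the exponent $P$, but not on $t$. We will remove the dependence on $L$ at the end.

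\subsection{Absence of large clusters}

The two lemmas of this subsection hold for all $0<\eps<\frac12$.

\begin{lem}\label{intensity}
$\sup_s\|\rho_s\|_\infty$ is bounded by a constant which depends only on $\eps$.
\end{lem}

\begin{proof}
Let $\Phi_s$ denote the random map $F_A$ of step $s$. It has slope $\lambda$, and a jump of size $2\eps$ at each point of $\nu_B$. The intensity of $(\Phi_s)_*\nu_A$ is the $2$-periodic function
\[
\bar\rho(y)=\lambda^{-1}\E\,\rho_s(\Phi_s^{-1}y),
\]
where the integrand is $0$ in the gaps of $\Phi_s$. By symmetry, $\rho_{s+1}(y)=\bar\rho(y)+\bar\rho(y+1)$. Equivalently, if $X$ has density $\rho_s$ on $[0,1)$ and is independent of $\Phi_s$, then $\Phi_s(X)$ mod $1$ has density $\rho_{s+1}$.

Let $V_s$ be the variation of $\rho_s$ over a period, so $\|\rho_s\|_\infty\le1+V_s$. Each gap adds at most $2\|\rho_s\|_\infty$ to the variation of $\rho_s\circ\Phi_s^{-1}$, and $\nu_B$ has mean intensity one. Averaging over a long interval, we get $V_{s+1}\le(V_s+2\|\rho_s\|_\infty)/\lambda$. As $V_0=0$,
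\begin{equation}\label{var}
V_s\le\frac2\delta\max_{i<s}\|\rho_i\|_\infty .
\end{equation}

To close the estimate we use several steps. Let $\Phi=\Phi_{s+m-1}\circ\dots\circ\Phi_s$ with independent factors. The law of $\Phi_i(x)$ mod $1$ depends only on $x$ mod $1$. Hence, for almost every $y$,
\[
\rho_{s+m}(y)=\lambda^{-m}\,\E\sum_j\rho_s(x_j),
\]
where $x_1<x_2<\cdots$ are the points of $[0,1)$ with $\Phi(x_j)\in y+\Z$.

Write $\mathrm d\Phi=\lambda^m\mathrm dx+\mathrm dJ$, where $J$ is the measure of the jumps. The $J$-measure of an interval has the form $2\eps\sum_{i<m}k_i\lambda^i$ with nonnegative integers $k_i$. Only finitely many such numbers lie below any given $K$. Now $\lambda^m(x_{j+1}-x_j)$ is positive, and it differs from $-J(x_j,x_{j+1}]$ by an integer. So there is $\ell=\ell(\eps,m,K)>0$ such that for each $j$, either $x_{j+1}-x_j\ge\ell$ or $J(x_j,x_{j+1}]>K$. We bound $\rho_s(x_j)$ by the infimum plus the variation of $\rho_s$ on $[x_j,x_{j+1}]$, and the last term by $1+V_s$. This gives
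\[
\sum_j\rho_s(x_j)\le1+2V_s+\frac1\ell+\frac1K\int_{[0,1)}\rho_s\,\mathrm dJ .
\]

We claim that the expectation of the last integral is at most $C_m\max_{i<s+m}\|\rho_i\|_\infty$, with $C_m$ depending only on $m$. Indeed, compose with one more factor $\Phi_{s+i}$. An existing jump of size $d\ge2\eps$ gets conditional mean size at most $\lambda d+2\eps(d+1)\le3d$. New jumps appear with intensity at most $\lambda^i\|\rho_{s+i}\|_\infty$, and $\int_0^1\rho_s=1$. This proves the claim.

Choose $m$ with $4\lambda^{-m}/\delta\le\frac14$, and then $K=4C_m$. Using \eqref{var}, we obtain
\[
\|\rho_{s+m}\|_\infty\le\tfrac12\max_{i<s+m}\|\rho_i\|_\infty+1+\frac1\ell .
\]
The first $m$ steps are covered by \eqref{var}, and the lemma follows.
\end{proof}

\begin{lem}\label{counts}
For every integer $P\ge1$ and all $r\ge1$,
\[
\big\langle\sup_x\|\nu_s[x,x+r]\|_P\big\rangle\le C\,(r+T^{P+1}).
\]
\end{lem}

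\begin{proof}
Let $Z_s(r)=\|\nu_s[X_0-r,X_0+r]-1\|_P$. This measures the number of other sites near a typical site. If $I$ is an interval of length $r$, summing over the points of $I$ and using stationarity gives
\begin{equation}\label{palm}
\E\,\nu_s(I)^{P+1}\le(r+1)(1+Z_s(r))^P .
\end{equation}
Denote the points of $\nu_A$ and $\nu_B$ in step $s$ by $a_k$ and $b_k$, and let
\[
Y_s(r)=\#\{k:|F_B(b_k)-F_A(a_0)|\le r\}.
\]
By the symmetry between $H_A$ and $H_B$, we may compute $Z_{s+1}$ at the point $F_A(a_0)$. As $F_A$ expands distances by at least $\lambda$, we get $Z_{s+1}(r)\le Z_s(r/\lambda)+\|Y_s(r)\|_P$. Hence
\begin{equation}\label{iter}
Z_s(r)\le Z_0(r\lambda^{-s})+\sum_{j<s}\|Y_{s-1-j}(r\lambda^{-j})\|_P .
\end{equation}
We estimate $Y_s(r)$ separately for large and small $r$.

\medskip\noindent
\textit{The case $r\ge1$.} Replacing $H_B$ by $H_B(\cdot-l)$ with $l\in\Z$ does not change the law of $Y_s(r)$. After this replacement, $Y_s(r)\le\nu_B[z_l-r,z_l+r]$, where
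\[
z_l=b(y_l)-l,\qquad y_l=2a_0-2\eps H_B(a_0-l).
\]
We have $y_{l+1}-y_l\le2\eps$, so $z_{l+1}-z_l\le\kappa-1<0$. Thus each unit interval contains a bounded number of the $z_l$. Also $z_l+l$ is bounded uniformly in $l$. Averaging over a long range of $l$ and using \eqref{palm},
\begin{equation}\label{large}
\E\,Y_s(r)^{P+1}\le C\,\E\,\nu_B[-r,r+1]^{P+1}\le Cr\,(1+Z_s(3r))^P .
\end{equation}

\noindent
\textit{The case $r\le1$.} Suppose that $b_k$ is counted in $Y_s(r)$. We have
\[
F_A(a_0)-F_B(b_k)=\lambda(a_0-b_k)+2\eps\big(n_B(a_0)-n_A(b_k)\big),
\]
so $b_k$ is within $r$ of the set $a_0+\kappa(\Z+\frac12)$. This set is independent of $\nu_B$. Moreover, by Observation~\ref{obs}(b),
\[
|b_k|\le|b(0)|+|F_B(b_k)|\le|H_A(0)|+2|a_0|+|H_B(a_0)|+1 .
\]
The right hand side exceeds $R\ge1$ with probability at most $C(1+S_s)^2R^{-2}$. Here we used that $|a_0|>x$ implies $|H_A(x)|>x$ or $|H_A(-x)|>x$. By Lemma~\ref{intensity},
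\[
\Pr(Y_s(r)>0)\le C(1+S_s)^2R^{-2}+CRr .
\]
Take $R=r^{-1/3}$ and apply H\"older's inequality:
\begin{equation}\label{small}
\|Y_s(r)\|_P\le C\min\big(1,(1+S_s)^2r^{2/3}\big)^{\frac1{P(P+1)}}\,\|Y_s(1)\|_{P+1}.
\end{equation}

Now let $Z=\sup_{r\ge1}\av{1+Z_s(r)}/(r+T^{P+1})$. It is finite because each $H_s$ is bounded. Fix $r\ge1$ in \eqref{iter}. The first term is at most $Cr$. By \eqref{large}, the terms with $r\lambda^{-j}\ge1$ add up to at most $CZ^{P/(P+1)}(r+T^{P+1})$. By \eqref{small} and \eqref{large}, the others add up to at most $CT(ZT^{P+1})^{P/(P+1)}$. Therefore $Z\le C+CZ^{P/(P+1)}$, so $Z\le C$. The lemma now follows from \eqref{palm}.
\end{proof}

\subsection{Comparison with the continuum}

From now on $\eps\le\frac3{10}$ and $P=2^k\ge32$. With $U$ uniform on $[0,1)$ and independent of $H_s$, put
\[
\Omega_s(r)=\sup_{0\le z\le r}\|H_s(U+z)-H_s(U)\|_P .
\]
The next lemma says that the average slope of $H_s$ decreases as we pass to later times and larger scales.

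\begin{lem}\label{block}
For every $M\ge1$ there are $m$ and $K\ge2$, depending only on $M$ and $P$, with $\log K\le C_M'\log^2P$, such that $\Omega_s(r)\le Mr$ implies
\[
\Omega_{s+m}(Kr)\le\frac K4\big(\Omega_s(r)+\Lambda\big),\qquad \Lambda=\max_{s\le i<s+m}\|\nu_i(U,U+1]\|_P .
\]
Here $C_M'$ depends only on $M$.
\end{lem}

\begin{proof}
Call a random triple $(U,H,G)$ a \textit{coupling at time $i$} if it has the following properties. The phase $U$ is uniform on $\T$. Given $U$, the function $H$ has the law of $H_i(U+\cdot)$. The function $G$ is regular. The joint law is invariant under $(U,H,G)\mapsto(U+x,H(x+\cdot),G(x+\cdot))$ for all $x$. The \textit{error} of the coupling is $d=\|H(0)-G(0)\|_P$.

Take two independent copies $(U_A,H_A,G_A)$ and $(U_B,H_B,G_B)$ of a coupling at time $i$. Let $V\in[0,1)$ be equal to $U_A-U_B-\frac12$ modulo $1$. It is unchanged when both copies are translated together. Hence
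\[
\big(2U_A,\ H^+,\ G^+\big),\qquad H^+=H_A\oplus H_B(V+\cdot),\quad G^+=G_A\oplus G_B,
\]
is a coupling at time $i+1$. We claim that its error satisfies
\begin{equation}\label{err}
d^+\le(2+2\|f\|_P)\,d+4\Lambda ,
\end{equation}
where $f$ is the density of $G$ at $0$.

Let $H^\circ=H_A\oplus H_B$, with inverse points $a,b$ at $y=0$. The shift by $V$ does not change $b$, and it replaces $a$ by $a(2V)-V\in[a-1,a+1]$. By \eqref{merge},
\[
|H^+(0)-H^\circ(0)|\le\nu_A(a-1,a+1]+\nu_B(b,b+1]+1 .
\]
As $a$ is independent of $H_A$ and $b$ of $H_B$, and $\Lambda\ge1$, the norm of this is at most $4\Lambda$.

Next let $\tilde a,\tilde b$ be the inverse points for $G^+$. Both $a$ and $\tilde a$ are independent of $(H_A,G_A)$. So the terms of \eqref{merge} with index $A$ in $H^\circ(0)$ and in $G^+(0)$ differ by
\[
G_A(a)-H_A(a)+\int_{\tilde a}^af_A(x)\,\mathrm dx,
\]
whose norm is at most $d+\|f\|_P\|a-\tilde a\|_P$. If $\tilde a<x<a$, then $x\le\eps H_B(x)$ and $2x-2\eps G_B(x)\ge\lambda(x-\tilde a)$. Hence
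\[
(a-\tilde a)_+^P\le P\lambda^{1-P}\int\mathbf 1_{\eps G_B(x)<x\le\eps H_B(x)}\,\big(2x-2\eps G_B(x)\big)^{P-1}\mathrm dx .
\]
In the expectation we may replace $(G_B(x),H_B(x))$ by $(G_B(0),H_B(0))$, by stationarity. Integrating in $x$ gives $\E(a-\tilde a)_+^P\le\kappa^P\,\E(H(0)-G(0))_+^P$. The negative part is treated in the same way, so $\|a-\tilde a\|_P\le d$. The terms with index $B$ are symmetric, and \eqref{err} follows.

At time $s$ we start with $H=H_s(U+\cdot)$ and $G_0=H*k_r$, where $k_r=r^{-2}\,\mathbf 1_{[0,r]}*\mathbf 1_{[-r,0]}$. Then $d_0\le\Omega_s(r)$ and $\|f_0-1\|_P\le\Omega_s(r)/r\le M$. Choose the least $m$ with $C_MP^7\eta^m\le\frac18$, and let $K_0=(4+2MC_MP^7)^m$. Proposition~\ref{prop} and \eqref{err} give
\[
\|f_m-1\|_P\le\frac{\Omega_s(r)}{8r},\qquad d_m\le K_0\big(\Omega_s(r)+2\Lambda\big).
\]
Since $\Omega_{s+m}(Kr)\le Kr\|f_m-1\|_P+2d_m$, the lemma holds with $K=32K_0$.
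\end{proof}

We deduce that the height function oscillates sublinearly.

\begin{lem}\label{osc}
There are absolute constants $P$ and $\gamma\in(0,1)$ such that
\[
W_s(z)=\sup_{R\ge1}\ R^{-\gamma}\sup_{|x-z|\le R}|H_s(x)-H_s(z)|
\]
satisfies $\big\langle\sup_z\|W_s(z)\|_{2/(1-\gamma)}\big\rangle\le CT^{P+1}$.
\end{lem}

\begin{proof}
Let $v(r)=\av{\Omega_s(r)}/r$. By Lemmas~\ref{counts} and~\ref{block}, $v(r)<M$ implies
\begin{equation}\label{scale}
v(Kr)\le\frac{v(r)}4+\frac{CT^{P+1}}r .
\end{equation}
Here the times $s<m$ are covered by the bound $|H_s|\le\lambda^mL$.

By Lemma~\ref{counts}, $v(r)\le C$ for $r\ge T^{P+1}$. We first iterate \eqref{scale} with a large $M$, starting from a large multiple of $T^{P+1}$. This yields $r_1=CT^{P+1}$ with $v(r_1)\le1$, where the constant may be taken as large as we wish. We then iterate \eqref{scale} with $M=2$, and obtain $v(K^jr_1)\le2^{-j}$ for all $j$. Since $\Omega_s$ is nondecreasing,
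\[
\av{\Omega_s(r)}\le CT^{P+1}r^{1-c}\quad(r\ge1),\qquad c=\frac{\log2}{\log K}\ge\frac{\log2}{C_2'\log^2P}.
\]
Fix $P$ so large that $P\ge8/c$, and put $\gamma=1-c/4$. Then $2/(1-\gamma)\le P$.

We have $|H_s(x+U)-H_s(x)|\le1+\nu_s[x,x+1]$. So by Lemma~\ref{counts} the same bound $CT^{P+1}r^{1-c}$ holds for $\|H_s(x)-H_s(z)\|_P$ whenever $|x-z|\le r$.

Given $R\ge1$, take a grid in $[z-R,z+R]$, including the endpoints, with mesh at most $R^{1-c/2}$ and at most $5R^{c/2}$ points. As $x-H_s(x)$ is nondecreasing, the supremum of $|H_s(x)-H_s(z)|$ over the interval exceeds the maximum over the grid by at most the mesh. Its $L^P$ norm is therefore at most
\[
R^{1-c/2}+(5R^{c/2})^{1/P}\,CT^{P+1}R^{1-c}\le CT^{P+1}R^{1-c/2}.
\]
Dividing by $R^\gamma$ and summing over $R=1,2,4,\dots$ completes the proof.
\end{proof}

\subsection{The two phases}

\begin{proof}[Proof of Theorems \ref{t2} and \ref{t3}]
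Let $\mu=\sqrt2(1-\eps)$, so that $\mu>1$ for $\eps<\eps_c$ and $\mu<1$ for $\eps>\eps_c$. In step $s$ write
\[
H_{s+1}(2z)=(1-\eps)\big(H_A(z)+H_B(z)\big)+E_s(z).
\]
Put $R=1+|H_A(z)|+|H_B(z)|$. By Observation~\ref{obs}(b), the points $a(2z)$ and $b(2z)$ are within $R-1$ of $z$. Hence \eqref{formula} gives $|E_s(z)|\le2(W_A+W_B)R^\gamma$, where $W_A$ and $W_B$ are the variables of Lemma~\ref{osc} for $H_A$ and $H_B$ at $z$. By H\"older's inequality,
\begin{equation}\label{Es}
\sup_z\|E_s(z)\|_2\le CT^{P+1}(1+S_s)^\gamma\qquad(s\le t).
\end{equation}
For $\eps=0$ this holds trivially, as $E_s=0$. The variables $H_A(z)$ and $H_B(z)$ are independent, and their means are bounded by \eqref{mean}. Therefore
\begin{align}
S_{s+1}&\le\mu S_s+CT^{P+1}(1+S_s)^\gamma,\label{S}\\
|\sigma_{s+1}-\mu\sigma_s|&\le CT^{P+1}(1+S_s)^\gamma .\label{sig}
\end{align}

\noindent
\textbf{The rough phase.} Take $t=s$. Since $S_s\le\lambda^sL$, we have $T\le C(s+1)$. If $\mu>1$, then \eqref{S} shows that $u_s=\max(1,\mu^{-s}S_s)$ satisfies
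\[
u_{s+1}\le u_s\big(1+C(s+1)^{P+1}\mu^{-(1-\gamma)s}\big).
\]
Hence $S_s\le C\mu^s$. By \eqref{sig}, the sequence $\mu^{-s}\sigma_s$ converges. As $D_s=\sigma_s^2-\frac1{12}$, this and \eqref{lower} prove Theorem~\ref{t2}. If $\mu=1$, then \eqref{S} gives $(1+S_s)^{1-\gamma}\le C(s+1)^{P+2}$, which is the bound stated in the Remark.

\medskip\noindent
\textbf{The rigid phase.} If $\mu<1$, then \eqref{S} implies that $S=\av{S_s}$ satisfies
\begin{equation}\label{final}
(1-\mu)S\le S_0+C\,\big(\log(3+S)\big)^{P+1}(1+S)^\gamma .
\end{equation}
As $\gamma<1$, this bounds $S$ independently of the horizon $t$. So $\sup_sS_s<\infty$, and all the estimates of this section hold uniformly in time.

It remains to remove the dependence on $L$. We repeat the argument with $\av{u_s}=\limsup_{s\to\infty}u_s$. All the quantities involved are now known to be finite. The uniform bounds just obtained dominate the sum in \eqref{iter} and the dyadic sum in Lemma~\ref{osc}, so the upper limit can be taken term by term.

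The parameter $L$ entered the constants in three places only: the term $Z_0(r\lambda^{-s})$ in \eqref{iter}, the times $s<m$ in \eqref{scale}, and the term $S_0$ in \eqref{final}. The first tends to zero as $s\to\infty$, and the other two do not affect upper limits. Thus $S=\limsup_sS_s$ satisfies \eqref{final} without the term $S_0$, and with $C$ depending only on $\eps$. Since $D_s\le S_s^2$, Theorem~\ref{t3} follows.
\end{proof}

\section{Concluding remarks}\label{6}

We asked whether mean-field coupled doubling maps have a phase transition within the expanding regime when the number of sites tends to infinity. The conclusions are the following.
\begin{itemize}
\item On the scale of the spacing of the sites there is a thermodynamic limit, given by the recursion \eqref{rec}. It contains information which is lost in the evolution of densities.
\item For $\eps<1-\frac{\sqrt2}2$, disorder grows exponentially, at an explicit rate.
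\item On an interval to the right of $1-\frac{\sqrt2}2$, the sites form a crystal, whatever the size $L$ of the initial disorder.
\end{itemize}
The critical value is also the one at which two sites lose mixing \cite{SB16}. Both come from the equation $\lambda^2=2$, but we know of no deeper connection.

The restriction $\eps\le\frac3{10}$ is used only to prove Proposition~\ref{prop}, and the constants in Lemma~\ref{three} are not optimal. However, for nearly uniform densities the worst case permitted by Lemma~\ref{ident} multiplies the variance by $(1+\eps)^2/2$. We therefore expect that beyond $\eps=\sqrt2-1$, a proof of Conjecture~\ref{conj} will have to use the distribution of the heights as well as that of the densities.

The parity of $N$ determines the shift $\frac12$ in \eqref{rec}. For even $N$ the recursion is different, and we have not treated it. Finally, the independence of antipodal parts of the circle is available only up to times of order $\log N$. It remains open whether the invariant measures of the finite systems show the same transition as $N\to\infty$.

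\end{document}
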